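# The limiting absorption principle for the Kramers–Fokker–Planck operator: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of X. P. Wang's paper [9] makes two assertions about the Kramers–Fokker–Planck operator with a long-range potential: (a) eigenvalues and real resonances accumulate only at thresholds, and (b) the limiting absorption principle holds. We give a short proof of (b) at full strength. We show that (a) is false, even for a real Schwartz potential on the line, and we prove a corrected version of it.

## 1. Introduction

Let $n\ge1$, $\mathcal H^s=L^2(\mathbb R^{2n},\langle x\rangle^{2s}dx\,dv)$ and $\mathcal H=\mathcal H^0$. Put
$$N=-\Delta_v+\tfrac14|v|^2-\tfrac n2,\qquad P_0=N+v\cdot\nabla_x,\qquad W=-\nabla V(x)\cdot\nabla_v,\qquad P=P_0+W.$$
Both $P_0$ and $P$ act on the maximal domain of $P_0$ in $\mathcal H$. Their resolvents are $R_0(z)$ and $R(z)$. The potential $V$ is real and $C^1$, and
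$$|V(x)|+\langle x\rangle|\nabla V(x)|\le C\langle x\rangle^{-\rho}\quad\text{for some }\rho>0.\tag{1}$$

The *thresholds* are $\mathbb N=\{0,1,2,\dots\}$. Fix $\frac12<s<\frac{1+\rho}2$. The set $\mathcal E_\pm$ of *real resonances* consists of the $\lambda\in\mathbb R_+\setminus\mathbb N$ for which $(1+R_0(\lambda\pm i0)W)u=0$ has a solution $u\in\mathcal H^{-s}\setminus\mathcal H$. Since $P_0$ and $W$ commute with complex conjugation, $\mathcal E_+=\mathcal E_-=:\mathcal E$, and it suffices to work in the upper half-plane $\mathbb C_+$.

Theorem 1.1 of [9] asserts the following for all $n\ge1$, under (1).

> **(a)** All accumulation points of $\sigma_p(P)$ and of $\mathcal E_\pm$ lie in $\mathbb N$.
>
> **(b)** For every $s>\frac12$ and $\lambda\in\mathbb R_+\setminus(\sigma_p(P)\cup\mathbb N\cup\mathcal E_\pm)$, the limits $R(\lambda\pm i0)=\lim_{z\to\lambda,\ \pm\operatorname{Im}z>0}R(z)$ exist in $\mathcal L(\mathcal H^s,\mathcal H^{-s})$ and are continuous in $\lambda$.

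### Results

**Theorem A.** *Let $n\ge1$ and assume (1).*

1. *Assertion (b) holds.*
2. *The set $\Sigma=\mathbb N\cup\mathcal E\cup(\sigma_p(P)\cap\mathbb R)$ is closed, has Lebesgue measure zero, and contains all accumulation points of $\sigma_p(P)\cup\mathcal E$.*
3. *If $|\nabla V(x)|\le Ce^{-c|x|}$ for some $c>0$, then assertion (a) holds.*

**Theorem B.** *Let $n=1$. There are a real Schwartz function $V$ and a point $\lambda_*\in(1,\frac54)$ which is an accumulation point both of non-real eigenvalues of $P$ and of $\mathcal E$.*

Thus both halves of (a) fail, for every $\rho>0$, and the theorem of [9] cannot be proved as stated. The error is in [9, Proposition 3.3]. There the equation $u=-R_0(z_0)Wu$ is applied to every $u$ in the span of eigenfunctions and resonant states. A linear combination of states with different spectral parameters need not satisfy such an equation.

We do not decide whether (a) also fails for $n\ge2$, or whether embedded eigenvalues alone can accumulate outside $\mathbb N$.

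### Previous work and what is new

The only earlier proof of (b) known to us is that of [9]. It uses:

- the subelliptic estimate of Helffer and Nier [3];
- a decomposition of the free resolvent, proved in [8] by semigroup estimates;
- pseudodifferential operators, commutator estimates and complex interpolation.

Wang's later papers [10, 11] treat dilation-analytic potentials, for which the dilated resolvent continues meromorphically across $\mathbb R_+\setminus\mathbb N$. They also rely on subelliptic and semigroup estimates.

Our proof replaces the three items above by one compactness argument and the maximum principle (Lemmas 1 and 2). From [8, 9] we keep the shifted Hermite functions, the reduction to the Laplacian and the Fredholm scheme, but we assume no result of those papers. Beyond textbook facts, we use only the following theorem, which [9] also uses.

**Agmon's theorem** [1, Theorem 4.1]. *For $s>\frac12$, the function $\langle x\rangle^{-s}(-\Delta-z)^{-1}\langle x\rangle^{-s}\in\mathcal L(L^2(\mathbb R^n))$ extends norm-continuously from $\mathbb C_+$ to $\overline{\mathbb C}_+\setminus\{0\}$.*

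Theorem B is an analogue of examples of Pavlov [4] and Bögli [2] for non-self-adjoint Schrödinger operators. Here only a real function $V$ is at our disposal. We borrow the inductive addition of distant bumps from [2], and the removal of a rank-one threshold singularity from Simon [7]. The measure-zero argument in Theorem A is classical; see [5, §XI.6].

## 2. The free resolvent

For $r=-1,0,1$, let $\mathfrak h_r$ be the space with norm $\|f\|_r=\|(N+1)^{r/2}f\|_{L^2(\mathbb R^n_v)}$. The inclusions $\mathfrak h_1\subset\mathfrak h_0\subset\mathfrak h_{-1}$ are compact. The operators $v_j$ and $\partial_{v_j}$ are bounded $\mathfrak h_1\to\mathfrak h_0$ and $\mathfrak h_0\to\mathfrak h_{-1}$. Put $\mathcal H^s_r=L^2(\mathbb R^n,\langle x\rangle^{2s}dx;\mathfrak h_r)$, omitting zero indices. We write $(f,g)=\int fg\,dv$, without conjugation.

The Fourier transform in $x$ turns $P_0$ into $H(\xi)=N+i\xi\cdot v:\mathfrak h_1\to\mathfrak h_{-1}$, and
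$$\operatorname{Re}\big((H(\xi)+1)u,\bar u\big)=\|u\|_1^2.\tag{2}$$
By the Lax–Milgram lemma, $H(\xi)+1$ has an inverse of norm at most $1$.

Suppose $u\in\mathcal H$ and $P_0u\in\mathcal H_{-1}$. Then $N\hat u(\xi)\in\mathfrak h_{-1}$ for almost every $\xi$, so $\hat u(\xi)\in\mathfrak h_1$, and (2) gives $u\in\mathcal H_1$. Consequently
$$D(P)=\{u\in\mathcal H:(P_0+W)u\in\mathcal H\text{ in the sense of distributions}\}\subset\mathcal H_1.\tag{3}$$
In particular $P$ is closed. It is accretive by (2), since $W$ is antisymmetric.

Let $\psi_\alpha$ be the real orthonormal Hermite functions, with $N\psi_\alpha=|\alpha|\psi_\alpha$. For $\xi\in\mathbb C^n$ put
$$\psi_\alpha^\xi(v)=\psi_\alpha(v+2i\xi),\qquad \Pi_j(\xi)=\sum_{|\alpha|=j}(\,\cdot\,,\psi^\xi_\alpha)\,\psi^\xi_\alpha .$$
Let $\xi$ be real. Completing the square gives $H(\xi)\psi_\alpha^\xi=(|\xi|^2+|\alpha|)\psi^\xi_\alpha$, and shifting the contour gives $(\psi^\xi_\alpha,\psi^\xi_\beta)=\delta_{\alpha\beta}$. The $\psi^\xi_\alpha$ span the polynomial multiples of $e^{-|v|^2/4-i\xi\cdot v}$, which are dense in $\mathfrak h_0$.

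**Lemma 1.** *Let $G(z,\xi)=(H(\xi)-z)^{-1}$ for $\xi\in\mathbb R^n$.*

*(i) $G(\cdot,\xi)$ is meromorphic. Its poles are the points $|\xi|^2+j$, $j\in\mathbb N$, with principal parts $\Pi_j(\xi)/(|\xi|^2+j-z)$.*

*(ii) As $|\xi|\to\infty$, uniformly for bounded $z$, we have $\|G\|_{\mathfrak h_{-1}\to\mathfrak h_0}\to0$ and $\|G\|_{\mathfrak h_{-1}\to\mathfrak h_1}=O(1)$.*

*Proof.* (i) The operator $H(\xi)-z$ is a compact perturbation of $H(\xi)+1$, so $G$ is meromorphic by the analytic Fredholm theorem. Since $H(\xi)$ is symmetric for $(\cdot,\cdot)$,
$$(G(z,\xi)f,\psi_\alpha^\xi)=\frac{(f,\psi^\xi_\alpha)}{|\xi|^2+|\alpha|-z}.$$
By density, these identities determine the poles and their principal parts.

(ii) If $(H(\xi)-z)u=f$, then (2) gives
$$\|u\|_1\le\|f\|_{-1}+|z+1|\,\|u\|_0.$$
So the second claim follows from the first. If the first fails, there are $|\xi_m|\to\infty$, bounded $z_m$, and $u_m$ with $\|u_m\|_0=1$, such that $(H(\xi_m)-z_m)u_m$ is bounded in $\mathfrak h_{-1}$. Then $u_m$ is bounded in $\mathfrak h_1$, and hence $(\xi_m\cdot v)u_m$ is bounded in $\mathfrak h_{-1}$. Along a subsequence, $u_m\to u$ in $\mathfrak h_0$ and $\xi_m/|\xi_m|\to\omega$. Thus $(\omega\cdot v)u=0$ and $\|u\|_0=1$, which is impossible. ∎

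Put $A_j(\xi)=e^{-3\xi\cdot\xi}\Pi_j(\xi)\in\mathcal L(\mathfrak h_{-1},\mathfrak h_1)$. For bounded $\operatorname{Im}\xi$ we have $\|\psi^\xi_\alpha\|_1\le C\langle\xi\rangle^{|\alpha|+1}e^{|\operatorname{Re}\xi|^2}$. So $A_j$ is entire, with Gaussian decay in horizontal strips. Hence $A_j(D_x)$ is convolution with a kernel $a_j$ that decays faster than every exponential. It therefore preserves polynomial and exponential weights.

**Lemma 2.** *Let $J\ge1$ be an integer. For $|z|<J$ and $z\notin[0,\infty)$,*
$$R_0(z)=\sum_{0\le j<J}e^{3(z-j)}A_j(D_x)(-\Delta_x+j-z)^{-1}+B(z),\tag{4}$$
*where $B(z)\in\mathcal L(\mathcal H_{-1},\mathcal H_1)$ is holomorphic in the whole disc $|z|<J$.*

*Proof.* By Lemma 1(i), the function
$$b(z,\xi)=G(z,\xi)-\sum_{j<J}\frac{e^{3(z-j)}A_j(\xi)}{|\xi|^2+j-z}$$
has no pole in $|z|<J$. Fix $J'<J$. By Lemma 1(ii), $b$ is bounded for $|z|\le J'$ and large $|\xi|$.

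Given $\xi_0$, choose a circle centred at $0$, with radius in $(J',J)$, that avoids $|\xi_0|^2+\mathbb N$. For $\xi$ near $\xi_0$, the function $b$ is uniformly bounded on this circle, hence inside it by the maximum principle. So $b$ is bounded on $\{|z|\le J'\}\times\mathbb R^n$.

By Cauchy's estimates, $B(z)=b(z,D_x)$ is holomorphic. For $z\notin[0,\infty)$ it also follows that $G(z,D_x)$ is bounded, so it equals $R_0(z)$. ∎

## 3. Proof of Theorem A

It suffices to treat $\frac12<s<\frac{1+\rho}2$. Then $W:\mathcal H^{-s}\to\mathcal H^s_{-1}$ is bounded. By (4) and Agmon's theorem, $R_0(z)\in\mathcal L(\mathcal H^s_{-1},\mathcal H^{-s}_1)$ extends continuously to $\overline{\mathbb C}_+\setminus\mathbb N$. So does
$$K(z)=R_0(z)W\in\mathcal L(\mathcal H^{-s}).$$

**Compactness.** Let $z\notin[0,\infty)$. The function $G(z,\cdot)$ is continuous with values in the compact operators $\mathfrak h_{-1}\to\mathfrak h_0$, and it vanishes at infinity. It is therefore a uniform limit of finite sums $\sum\chi_i(\xi)T_i$, with $\chi_i\in C_c(\mathbb R^n)$ and $T_i$ compact. Each $\langle x\rangle^{-s}\chi_i(D_x)$ is compact on $L^2(\mathbb R^n)$. Hence $R_0(z):\mathcal H_{-1}\to\mathcal H^{-s}$ is compact. By continuity, $K(z)$ is compact on all of $\overline{\mathbb C}_+\setminus\mathbb N$.

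**The singular set.** Let $Z$ be the relatively closed subset of $\overline{\mathbb C}_+\setminus\mathbb N$ on which $1+K(z)$ is not invertible. We claim that
$$Z=(\sigma_p(P)\cup\mathcal E)\cap(\overline{\mathbb C}_+\setminus\mathbb N).\tag{5}$$

If $z\in Z$, then $u=-R_0(z)Wu$ for some $u\ne0$, so $(P_0+W-z)u=0$ in distributions. If $u\in\mathcal H$, which is automatic for $z\notin[0,\infty)$, then $z\in\sigma_p(P)$ by (3). Otherwise $z\in\mathcal E$.

Conversely, $\mathcal E\subset Z$ by definition. If $Pu=zu$, then
$$(1+K(z+i\varepsilon))u=-i\varepsilon R_0(z+i\varepsilon)u.$$
The right side tends to $0$ as $\varepsilon\downarrow0$, by (4) and dominated convergence in $\xi$. This proves (5).

**Part 1.** Let $z\in\mathbb C_+\setminus Z$ and $f\in\mathcal H$. The function $u=(1+K(z))^{-1}R_0(z)f$ equals $R_0(z)(f-Wu)$. So it lies in $\mathcal H$ and solves $(P-z)u=f$. Since $P-z$ is injective by (5),
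$$R(z)=(1+K(z))^{-1}R_0(z).$$
The right side is continuous in $\mathcal L(\mathcal H^s,\mathcal H^{-s})$ on the relatively open set $\overline{\mathbb C}_+\setminus(\mathbb N\cup Z)$. By (5), this is assertion (b).

**Part 2.** The set $\Sigma=\mathbb N\cup(Z\cap\mathbb R)$ is closed. Since $P$ is accretive, $-1\notin Z$. The analytic Fredholm theorem then shows that the eigenvalues have no accumulation point in $\mathbb C\setminus[0,\infty)$. By (5), all accumulation points of $\sigma_p(P)\cup\mathcal E$ lie in $\Sigma$.

On a small closed half-disc centred at $\lambda\in\mathbb R_+\setminus\mathbb N$, write $K(z)=T+E(z)$, with $T$ of finite rank and $\|E(z)\|<1$. There $Z$ is the zero set of $\det\big(1+T(1+E(z))^{-1}\big)$. This function is continuous, holomorphic in the interior, and not identically zero. Its real zeros therefore have measure zero ([6, Theorem 17.18], after a conformal map).

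**Part 3.** The kernel of $(-\Delta-z)^{-1}$ continues holomorphically across $(0,\infty)$. It is integrable near $0$ and is $O(e^{|\operatorname{Im}\sqrt z||x|})$ at infinity. Hence $e^{-c|x|/2}(-\Delta-z)^{-1}e^{-c|x|/2}$ also continues holomorphically.

By (4), $K(z)$ continues to a full disc about any $\lambda\in\mathbb R_+\setminus\mathbb N$, as a holomorphic family on $e^{c|x|/2}\mathcal H\supset\mathcal H^{-s}$. The family is compact for $\operatorname{Im}z>0$, hence throughout the disc. For $\operatorname{Im}z>0$ it maps into $\mathcal H$, so $1+K(z)$ is injective there unless $z\in Z$. By the analytic Fredholm theorem, $Z$ does not accumulate at $\lambda$. ∎

## 4. Proof of Theorem B

From now on $n=1$ and all potentials are real Schwartz functions. We have $\psi_0=(2\pi)^{-1/4}e^{-v^2/4}$, $\psi_1=v\psi_0$ and $\psi_0^\xi=e^{\xi^2-i\xi v}\psi_0$.

We reduce the problem to finding zeros of a scalar function, produce one real zero, and then add distant bumps that create further zeros near it.

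### 4.1 A scalar function

For $|k|<\frac12$ put
$$z=1+k^2,\qquad k_0=\sqrt{1+k^2},\qquad k_1=k.$$
Let $\mathbb D_+=\{|k|<\frac12,\ \operatorname{Re}k>0,\ \operatorname{Im}k\ge0\}$. For $k\in\mathbb D_+$ and $j=0,1$, the operator $(-\partial_x^2+j-z)^{-1}$ is convolution with $\frac i{2k_j}e^{ik_j|x|}$. For $\pm x>0$,
$$\int a_j(y)\frac{ie^{ik_j|x-y|}}{2k_j}dy=\frac{ie^{ik_j|x|}}{2k_j}A_j(\pm k_j)-\int_{\pm(y-x)>0}a_j(y)\frac{\sin(k_j|x-y|)}{k_j}dy.$$
The last term is an $L^1$ function of $x$, holomorphic in $k$. Also $e^{3(z-j)}A_j(\pm k_j)=\Pi_j(\pm k_j)$. So (4), with $J=2$, becomes
$$R_0(z)f=(g_0+g_1)*f+B_1(k)f,\qquad g_j(x)=\frac{ie^{ik_j|x|}}{2k_j}\Pi_j(k_j\operatorname{sgn}x),\tag{6}$$
where $B_1(k)\in\mathcal L(\mathcal H,\mathcal H_1)$ is holomorphic and bounded for $|k|<\frac12$.

To remove the pole at $k=0$, define, for all $|k|<\frac12$,
$$s_k=g_0+g_1-\tfrac i{2k}\Pi_1(0),\qquad S(k)f=s_k*f+B_1(k)f.$$
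We use the symmetric bilinear form
$$[f,g]=\iint f(x,-v)g(x,v)\,dx\,dv.$$
Regard $\psi_1$ as a function of $(x,v)$. It is odd in $v$, so convolution with the constant kernel $\frac i{2k}\Pi_1(0)$ is the map $f\mapsto\frac1{2ik}[\psi_1,f]\psi_1$.

Integration by parts shows that $P_0$ and $W$ are symmetric for $[\cdot,\cdot]$. Hence so is $R_0(z)$. By analytic continuation, so is $S(k)$ on functions with compact support in $x$.

Put
$$\delta(k)=\max(0,-\operatorname{Im}k_0,-\operatorname{Im}k_1),\qquad\omega_k(x)=\min(\langle x\rangle,1/|k|)\,e^{\delta(k)|x|}\ge1.$$
Since $|e^{ik|x|}-1|\le\min(|kx|,2)e^{\delta(k)|x|}$, we have
$$\|s_k(x-y)\|_{\mathfrak h_0\to\mathfrak h_1}\le C\omega_k(x-y)\le2C\omega_k(x)\omega_k(y).$$
Consider the Banach spaces
$$X_k=\omega_kL^\infty(\mathbb R;\mathfrak h_1)+\mathcal H_1,\qquad Y_k=\omega_k^{-1}L^1(\mathbb R;\mathfrak h_0)\cap\mathcal H.$$
Uniformly in $k$, the operator $S(k):Y_k\to X_k$ is bounded, and so is $[\cdot,\cdot]$ on $X_k\times Y_k$. Because $\|\omega_kV'\|_{L^2}^2\le\|V'\|_{L^\infty}\|\omega_k^2V'\|_{L^1}$, the operator $W:X_k\to Y_k$ has norm $O(|V|_k)$, where
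$$|V|_k=C_0\big(\|V'\|_{L^\infty}+\|\omega_k^2V'\|_{L^1}\big).$$
Fix $C_0$ so that $\|S(k)W\|_{X_k\to X_k}\le|V|_k$. For $|V|_k<1$ define
$$u=u_V(k)=\sum_{m\ge0}(-S(k)W)^m\psi_1,\qquad F_V(k)=2ik+[\psi_1,Wu].\tag{7}$$
If $V$ has compact support, then $|V|_k$ is continuous in $k$. In that case $Wu\in\mathcal H$ and $F_V$ are holomorphic in $k$ wherever $|V|_k<1$.

The identity $(1+S(k)W)u=\psi_1$ shows that $u\neq0$. For $k\ne0$ it can be written as
$$u=\frac{F_V(k)}{2ik}\psi_1-(g_0+g_1)*Wu-B_1(k)Wu.\tag{8}$$
If $V$ has compact support, then for $x$ to the right of the support,
$$-(g_j*Wu)(x)=\beta_je^{ik_jx}\psi_j^{k_j},\qquad\beta_j=\beta_j(k)=\frac1{2ik_j}\int e^{-ik_jy}\big(Wu(y),\psi_j^{k_j}\big)dy.\tag{9}$$
For any Schwartz $V$ and real $k\ne0$, (9) holds up to $o(1)$ as $x\to+\infty$, because $Wu\in L^1(\mathbb R;\mathfrak h_0)$.

**Lemma 3.** *Let $k\in\mathbb D_+$, $|V|_k<1$ and $F_V(k)=0$. If $\operatorname{Im}k>0$, then $1+k^2$ is a non-real eigenvalue of $P$. If $k$ is real and $\beta_0\ne0$, then $1+k^2\in\mathcal E$.*

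*Proof.* Here $\omega_k$ is bounded, so $u\in\mathcal H^{-s}$. By (6) and (8), $(1+K(z))u=0$. The first claim follows from (5).

In the second case,
$$u+B_1(k)Wu=\sum_{j=0,1}\beta_je^{ik_jx}\psi_j^{k_j}+o(1)\qquad(x\to+\infty).$$
The functions $\psi_0^{k_0}$ and $\psi_1^{k_1}$ are linearly independent, so the $\mathfrak h_0$-norm of the sum is bounded below. Since $B_1(k)Wu\in\mathcal H$, we get $u\notin\mathcal H$. ∎

### 4.2 One real resonance

**Lemma 4.** *There are $V_1\in C_c^\infty(\mathbb R)$ and $k_*\in(0,\frac12)$ with $|V_1|_{k_*}<\frac12$, $F_{V_1}(k_*)=0$ and $\beta_0(k_*)\ne0$.*

*Proof.* We have $W\psi_1=-V'(x)\psi_1'(v)$, where $\psi_1'=(1-v^2/2)\psi_0$ is even. Gaussian integration gives
$$(\psi_1',\psi_0^\xi)=\tfrac12(1+\xi^2)e^{\xi^2/2},\qquad(\psi_1',\psi_1)=0.$$
Thus $[\psi_1,W\psi_1]=0$. Also $(\psi_1',\Pi_1(\pm k)\psi_1')=O(k^2)$, so at $k=0$ only $g_0$ contributes to $(\psi_1',s_k(x)\psi_1')$. For $V\in C_c^\infty$ it follows that
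$$Q(V):=[W\psi_1,S(0)W\psi_1]=\frac{ie}2\iint V'(x)V'(y)e^{i|x-y|}dx\,dy+O(\|V'\|_{L^2}^2),$$
with an absolute implied constant.

Take $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\phi\not\equiv0$. For $|t|\le1$ and large $\ell$, set
$$V^t(x)=\ell^{-1}\phi(x/\ell)\sin(x+tx/\ell).$$
Then $\ell\,(V^t)'(\ell x)=\phi(x)\cos((\ell+t)x)+O(1/\ell)$ and $\|(V^t)'\|_{L^2}^2=O(1/\ell)$. Rescale the integrals, expand the cosines into exponentials, and apply the Riemann–Lebesgue lemma. As $\ell\to\infty$, uniformly in $t$,
$$Q(V^t)\to\frac e8\iint\phi(x)\phi(y)\big(\sin(t|x-y|)+i\cos(t|x-y|)\big)dx\,dy,$$
$$I_t:=\int e^{-ix}(V^t)'(x)\,dx\to\frac12\int\phi(x)e^{itx}dx.$$
We can therefore fix $\ell$ so that
$$\operatorname{Re}Q(V^{-1})<0<\operatorname{Re}Q(V^{1}),\qquad\operatorname{Im}Q(V^t)>0\ \text{ and }\ I_t\ne0\quad\text{for all }|t|\le1.$$

Let $\kappa_1=\max_t\operatorname{Im}Q(V^t)$. By (7), as $\varepsilon\downarrow0$,
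$$\varepsilon^{-2}F_{\varepsilon V^t}(\varepsilon^2\kappa)\to2i\kappa-Q(V^t)$$
uniformly for $(t,\kappa)\in[-1,1]\times[0,\kappa_1]$. For small $\varepsilon$, the left side is continuous on this rectangle. Its real part is positive on the side $t=-1$ and negative on the side $t=1$. Its imaginary part is negative on the side $\kappa=0$ and positive on the side $\kappa=\kappa_1$. By the Poincaré–Miranda theorem it has a zero $(t,\kappa)$, and necessarily $\kappa>0$.

Take $V_1=\varepsilon V^t$ and $k_*=\varepsilon^2\kappa$. Then $|V_1|_{k_*}=O(\varepsilon)$ and $\beta_0=\frac i2\sqrt e\,\varepsilon I_t+O(\varepsilon^2)$. So all requirements hold for small $\varepsilon$. ∎

Put $\|U\|_*=\|U'\|_{L^\infty}+\|U'\|_{L^1}$, and let $\Omega=\{|k-k_*|\le r_0,\ \operatorname{Im}k\ge0\}\subset\mathbb D_+$ be a small half-disc. On $\Omega$ we have $|U|_k\le C\|U\|_*$. By (7), as long as $|V|_k\le\frac12$, the value $F_V(k)$ is Lipschitz in $V$ for $\|\cdot\|_*$, uniformly in $k\in\Omega$. The same holds for $\beta_0(k)$ when $k\in\Omega$ is real.

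We can therefore choose $r_0,\eta>0$ so that $\|V-V_1\|_*<\eta$ implies
$$|V|_k<\tfrac12\ \text{ on }\Omega,\qquad\beta_0\ne0\ \text{ on }\Omega\cap\mathbb R.$$
Call such $V$ *admissible*. For admissible $V$, approximation by compactly supported potentials shows that $F_V$ is holomorphic inside $\Omega$.

### 4.3 Creating new zeros

**Lemma 5.** *Let $V\in C_c^\infty$ be admissible, and let $M\subset\Omega\cap\mathbb R$ be a finite set of zeros of $F_V$ containing $k_*$. Suppose $F_V$ vanishes to order at least $p\ge1$ at $k_*$. Then for every large $\tau$ there is a real $U\in C_c^\infty(0,(p+4)\tau)$ such that:*

- *$\|U\|_*=O(\tau^{-p})$, and $\|U^{(m)}\|_{L^\infty}=O(\tau^{-p})$ for each $m\ge0$;*
- *$F_{V+U}$ vanishes on $M$, at $k_*+1/\tau$ and at $k_*+i/\tau$;*
- *$F_{V+U}$ vanishes to order at least $p+1$ at $k_*$.*

*Proof.* **Step 1: the first variation.** Write $W_V$ for the operator $W$ with potential $V$, and put $u=u_V(k)$, $\tilde u=u_{V+U}(k)$. The symmetry of $S$ and $W$ gives
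$$F_{V+U}-F_V=[u+SW_Vu,\,W_{V+U}\tilde u]-[W_Vu,\,\tilde u+SW_{V+U}\tilde u]=[u,W_U\tilde u].$$
If $|V|_k\le\frac12$ and $|U|_k\le\frac14$, then $\tilde u-u=O(|U|_k)$ in $X_k$. Hence
$$F_{V+U}(k)=F_V(k)+\int U'(x)m_k(x)\,dx+O(|U|_k^2),\qquad m_k(x)=-\int u(x,-v)\,\partial_vu(x,v)\,dv.\tag{10}$$

**Step 2: the function $m_k$ far away.** Let $\mu\in M$, $\mu_0=\sqrt{1+\mu^2}$ and $\mu_1=\mu$. Take $k=\mu+\zeta/\tau$ with $|\zeta|\le2$, and an integer $1\le l\le p+3$. All limits below are as $\tau\to\infty$ and are uniform in $\zeta$.

We have $F_V(k)\to0$, and the numbers $e^{ik_jl\tau}$ stay bounded. The function $B_1(k)W_Vu$ converges in $\mathcal H_1$, so its norm over $|x-l\tau|<1$ tends to $0$. By (8) and (9),
$$u(l\tau+y)=\sum_{j=0,1}\beta_j(\mu)e^{ik_jl\tau}e^{i\mu_jy}\psi_j^{\mu_j}+o(1)\quad\text{in }L^2((-1,1);\mathfrak h_1).$$
Consequently there are constants $c_{ab}(\mu)$ such that
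$$m_k(l\tau+y)=\sum_{a,b\in\{0,1\}}c_{ab}(\mu)e^{i(k_a+k_b)l\tau}e^{i(\mu_a+\mu_b)y}+o(1)\quad\text{in }L^1(-1,1).\tag{11}$$
From $\psi_0^\xi=e^{\xi^2-i\xi v}\psi_0$ we find
$$c_{00}(\mu)=i\mu_0e^{2\mu_0^2}\beta_0(\mu)^2\ne0.$$

**Step 3: bumps that select one frequency.** Let $\Lambda\subset(0,\infty)$ be the finite set of all frequencies $\mu_a+\mu_b$, with $\mu\in M$. The numbers $2\mu_0$ are distinct and exceed $2$, while $\mu_0+\mu_1$ and $2\mu_1$ are less than $2$.

Exponentials with distinct frequencies are linearly independent on $(-1,1)$, and $0\notin\Lambda$. So there are complex functions $\phi_\mu\in C_c^\infty(-1,1)$ with
$$\int\phi_\mu'(y)e^{i\nu y}dy=\begin{cases}1/c_{00}(\mu),&\nu=2\mu_0,\\0,&\nu\in\Lambda\cup(-\Lambda),\ \nu\ne2\mu_0.\end{cases}$$
In particular, $\int\overline{\phi_\mu'(y)}\,e^{i\nu y}dy=0$ for all $\nu\in\Lambda$.

Put $d_{k_*}=p+3$, and $d_\mu=1$ for the other $\mu\in M$. For a complex vector $w=(w_{\mu l})$ in a bounded set, define
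$$U(x)=2\tau^{-p}\operatorname{Re}\sum_{\mu\in M}\sum_{l=1}^{d_\mu}w_{\mu l}\,e^{-2i\mu_0l\tau}\phi_\mu(x-l\tau),\qquad q_\mu(X)=\sum_{l=1}^{d_\mu}w_{\mu l}X^l.$$
This $U$ has the required support and size. Since $\delta(k)=O(1/\tau)$, the weight $\omega_k$ is uniformly bounded on the support of $U$. Thus $|U|_k=O(\tau^{-p})$.

Moreover $2\tau(k_0-\mu_0)\to\theta_\mu\zeta$, where $\theta_\mu=2\mu/\mu_0\in(0,1)$. Now (10) and (11) give
$$\tau^p(F_{V+U}-F_V)(\mu+\zeta/\tau)\to q_\mu(e^{i\theta_\mu\zeta}),\tag{12}$$
uniformly for $|\zeta|\le2$ and bounded $w$.

**Step 4: the choice of $w$.** Let $f(\zeta)=\tau^pF_{V+U}(k_*+\zeta/\tau)$ and $\theta=\theta_{k_*}$. The function $f$ is holomorphic for $|\zeta|<2$. By (12) it converges uniformly to
$$\frac{F_V^{(p)}(k_*)}{p!}\zeta^p+q_{k_*}(e^{i\theta\zeta}).$$
We need a zero of the continuous map
$$\Phi_\tau(w)=\Big(f(0),f'(0),\dots,f^{(p)}(0),\ f(1),\ f(i),\ \big(\tau^pF_{V+U}(\mu)\big)_{\mu\in M\setminus\{k_*\}}\Big),$$
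where both $w$ and $\Phi_\tau(w)$ lie in $\mathbb C^{|M|+p+2}$. By (12) and Cauchy's estimates, $\Phi_\tau$ converges uniformly on bounded sets to an affine map $w\mapsto Tw+b$.

Suppose $Tw=0$. Then $w_{\mu1}=0$ for $\mu\ne k_*$. The polynomial $q_{k_*}$ has degree at most $p+3$. It vanishes to order at least $p+1$ at $1$, and also at the three other points $0$, $e^{i\theta}$, $e^{-\theta}$. So it is zero, and $T$ is invertible.

For large $\tau$, the map $w\mapsto w-T^{-1}\Phi_\tau(w)$ therefore sends the closed unit ball centred at $-T^{-1}b$ into itself. By Brouwer's theorem it has a fixed point, which is a zero of $\Phi_\tau$. ∎

### 4.4 Passing to the limit

Start with $V_1$ and $M_1=\{k_*\}$. At stage $p\ge1$, apply Lemma 5 to $V_p$ and $M_p$ with a large $\tau=\tau_p>\max(p,2/r_0)$. Call the result $U_p$, and set
$$V_{p+1}=V_p+U_p,\qquad M_{p+1}=M_p\cup\{k_*+1/\tau_p\}.$$
With $\eta_1,\dots,\eta_{p-1}>0$ already chosen, take $\tau_p$ so large that
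$$\|U_p\|_*<2^{-p}\min(\eta,\eta_1,\dots,\eta_{p-1}),\qquad\max_{m\le p}\ \sup_x\,\langle x\rangle^{p-1}|U_p^{(m)}(x)|\le2^{-p}.\tag{13}$$
This is possible because both left sides are $O(1/\tau_p)$. In particular $V_{p+1}$ is admissible, so the induction can continue.

By Lemma 3 and Theorem A(2), the zero $k_*+i/\tau_p$ of $F_{V_{p+1}}$ is isolated. By Rouché's theorem we can choose $\eta_p>0$ with the following property: if $V$ is admissible and $\|V-V_{p+1}\|_*\le\eta_p$, then $F_V$ has a zero within $1/(2\tau_p)$ of $k_*+i/\tau_p$.

By (13), the series $V=V_1+\sum_{p\ge1}U_p$ converges in the Schwartz space. Its sum is real and admissible, and $\|V-V_{p+1}\|_*\le\eta_p$ for every $p$. Hence $F_V$ has non-real zeros in $\Omega$ that tend to $k_*$. Since $F_{V_p}\to F_V$ uniformly on $\Omega$, the function $F_V$ also vanishes at every point $k_*+1/\tau_p$, and $\beta_0\ne0$ there.

By Lemma 3, $\lambda_*=1+k_*^2\in(1,\frac54)$ is an accumulation point both of non-real eigenvalues and of real resonances. ∎
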